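\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[matrix,arrow]{xy}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Over}[Thm]{Overview}
\renewcommand{\qedsymbol}{\textbf{q.e.d.}}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\BX}{\mathbb{X}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\FH}{\mathfrak{H}}
\newcommand{\FN}{\mathfrak{N}}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CX}{\mathcal{X}}
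\newcommand{\sH}{\mathsf{H}}
\newcommand{\HQ}{\overline{H}_Q}
\newcommand{\HC}{\overline{H}_C}
\newcommand{\GC}{\overline{\Gamma}_C}
\DeclareMathOperator{\Rep}{\mathbf{Rep}}
\DeclareMathOperator{\MHM}{\mathbf{MHM}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Wt}{Wt}

\begin{document}

\title{Degeneration of Hodge modules in the Baily--Borel compactification:
a short proof of the theorem of Burgos and Wildeshaus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Burgos and Wildeshaus determined how the Hodge module attached to an algebraic
representation degenerates along a stratum of the Baily--Borel compactification
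of a Shimura variety. We give a short proof of their formula, in the derived
category and under the same hypotheses. Two opposite estimates in a logarithmic
de Rham complex determine the Hodge filtration. Hecke operators then force the
weight filtration, and split the complex. No monodromy weight filtration has to
be computed.

\medskip\noindent
\textbf{R\'esum\'e~:} Nous donnons une preuve courte de la formule de Burgos et
Wildeshaus, dans la cat\'egorie d\'eriv\'ee et sous les m\^emes hypoth\`eses.
Deux estimations oppos\'ees dans un complexe de de Rham logarithmique
d\'eterminent la filtration de Hodge. Les op\'erateurs de Hecke imposent alors
la filtration par le poids, et scindent le complexe.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $M$ be a pure Shimura variety, with reductive group $G$, and let
\[
M \stackrel{j}{\hookrightarrow} M^* \stackrel{i}{\hookleftarrow} M_1
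\]
be its \emph{Baily--Borel compactification}, together with one boundary stratum.
The \emph{canonical construction} $\mu$ turns algebraic representations of $G$
into Hodge modules on $M$, and Saito's functor $i^*j_*$ describes their
\emph{degeneration} along $M_1$. The stratum determines a parabolic subgroup
$Q$, with unipotent radical $W_1$, and two commuting subgroups of $Q/W_1$: the
reductive group $G_1$ of $M_1$, and an arithmetic group $\HC$. Burgos and
Wildeshaus \cite[Thm.~2.6]{BW} proved that, up to a shift,
\[
i^*j_*\,\mu(\BV) \;\cong\; \mu\, R\Gamma\bigl(\HC, R\Gamma(W_1,\BV)\bigr)
\]
in the derived category of mixed Hodge modules, naturally in $\BV$. The purpose
of this article is to give a much shorter proof of this result
(Theorem~\ref{main}), with unchanged hypotheses and conclusion.

For local systems the formula is due to Harder \cite{Hd}, and for $\ell$-adic
sheaves to Pink \cite{P2}. Looijenga and Rapoport \cite{LR} found the weights of
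the cohomology sheaves, and Harris and Zucker \cite{HZ} the Hodge structure on
the cohomology of deleted neighbourhoods. The proof in \cite{BW} specializes
$\mu(\BV)$ to the normal cone of a part of the toroidal boundary. It compares
monodromy weight filtrations there, using theorems of
Galligo--Granger--Maisonobe, Saito, Cattani--Kaplan and Kashiwara. It then glues
the contributions of the toroidal strata by means of equivariant simplicial
Hodge modules and filtered derived categories.

None of these steps occurs below. We start from the topological isomorphism, and
make three observations.
\begin{enumerate}
\item[(1)] The \emph{Hodge filtration} on local cohomology makes sense for all
representations of $Q$, and is respected by morphisms in their derived category.
In that category, $\BV$ receives maps from, and maps to, shifted representations
of $Q/W_1$. For the latter there are trivial bounds, since a differential form
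on a normal slice has degree between $0$ and the codimension of $M_1$. The
resulting lower and upper bounds for $\BV$ coincide.
\item[(2)] The \emph{weight filtration} is stable under $G_1$, because Hecke
correspondences are algebraic. Given (1), this leaves only one possibility
for it.
\item[(3)] One Hecke operator acts on the \emph{complex} $i^*j_*\mu(\BV)$ and
separates the weights. Pure Hodge modules of equal weight have no higher
extensions, so the complex splits naturally.
\end{enumerate}
Apart from Saito's general formalism, the one substantial input from Hodge
theory is the description of filtered de Rham complexes by logarithmic forms
(Theorem~\ref{log}). It holds on any smooth variety and says nothing about
weights. Of toroidal compactifications we use only the existence and the shape
of the charts. No result of \cite{BW}, \cite{HZ} or \cite{LR} on degeneration is
assumed.

Several ideas are borrowed. Section~\ref{S3} is in substance Harder's
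computation. Local Hecke operators, and in particular the dilation of
Lemma~\ref{dil}, were introduced by Looijenga \cite{L1}. Their relation to
weights is the subject of \cite{LR}, and they are used together with Hodge
filtrations in \cite{L2}. Logarithmic de Rham complexes along the boundary are a
basic tool of \cite{HZ}. The agreement of the Hodge filtrations defined by $G$
and by $Q$ \cite[Prop.~4.12]{P1} is used here as in \cite{BW}.
Lemma~\ref{split} is a variant of the splitting arguments of \cite{D1} and
\cite[5.4]{BBD}. We have not seen elsewhere the two-sided estimate in (1), or
the deduction of the weights from the Hodge filtration in (2).

Sections~\ref{S1} and \ref{S2} contain the setting and the statement.
Sections~\ref{S3}, \ref{S4} and \ref{S5} treat in turn the local systems, the
Hodge filtration and the weight filtration. The proof is completed in
Section~\ref{S6}.

\medskip\noindent\textbf{Notations and Conventions:}\quad
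Varieties are over $\BC$, and the terminology for Shimura data is that of
\cite{P1}. Coefficients lie in a subfield $F$ of $\BR$, and $\Rep_F$ refers to
finite dimensional algebraic representations. Hodge and weight filtrations are
written $\Fil^\bullet$ and $\Wt_\bullet$. Whenever $\Fil^\bullet$ occurs,
scalars are tacitly extended to $\BC$. On a smooth variety, we identify
admissible variations of mixed Hodge structure with smooth mixed Hodge modules
\cite[Thm.~3.27]{Sa}.

\section{Boundary strata and their neighbourhoods}\label{S1}

Fix pure Shimura data $(G,\FH)$ and a neat open compact subgroup $K$ of
$G(\BA_f)$. As in \cite{BW}, we assume:
\begin{enumerate}
\item[$(+)$] The connected center of $G$ is isogenous over $\BQ$ to the product
of a split torus and a torus whose group of real points is compact.
\end{enumerate}
Let $j: M^K \hookrightarrow (M^K)^*$ be the Baily--Borel compactification. Fix a
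proper admissible parabolic subgroup $Q$, a rational boundary component
$(P_1,\FX_1)$ belonging to $Q$, and $g \in G(\BA_f)$. The group $P_1$ is
connected and normal in $Q$, and the two groups have the same unipotent radical
$W_1$. Let $U_1 \subset W_1$ be the part of weight $-2$. We write $\pi$ for the
projections
\[
Q \longrightarrow L := Q/W_1 , \qquad
(P_1,\FX_1) \longrightarrow (G_1,\FH_1) := (P_1,\FX_1)/W_1 .
\]
Put $K' := gKg^{-1}$, $K_1 := P_1(\BA_f) \cap K'$, and
\begin{align*}
H_Q &:= \Stab_{Q(\BQ)}(\FH_1) \cap P_1(\BA_f) K' , & \HQ &:= \pi(H_Q), \\
H_C &:= \Cent_{Q(\BQ)}(\FH_1) \cap W_1(\BA_f) K' , & \HC &:= \pi(H_C),
\end{align*}
where $\Cent$ denotes the kernel of the action. The statement of the theorem
presupposes Pink's description of the strata (\cite[6.3]{P1},
\cite[(3.7)]{P2}). The group $\HC$ centralizes $G_1$ and meets $G_1(\BQ)$
trivially. The group $\Delta := \HQ/G_1(\BQ)\HC$ is finite, and acts freely on
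the Shimura variety $M^{\pi(K_1)}$ of $(G_1,\FH_1)$. The quotient
\[
M_1^K := \Delta \backslash M^{\pi(K_1)}
= H_Q \backslash \bigl(\FH_1 \times P_1(\BA_f)K'/K'\bigr)
\]
is embedded as a stratum of $(M^K)^*$ by $i: [(x,p_1)] \mapsto [(x,p_1g)]$. Let
$c$ be its codimension.

We shall work on one connected component $S$ of $M_1^K$. It is the image of
$D_1 \times \{p_1K'\}$, for a connected component $D_1$ of $\FH_1$ and some
$p_1 \in P_1(\BA_f)$. Let $D$ be the connected component of $\FH$ having $D_1$
in its boundary, and $D^*$ the union of $D$ and its rational boundary
components, with the Satake topology. Put $K'' := p_1K'p_1^{-1}$ and
\begin{gather*}
\Gamma := \Stab_{G(\BQ)}(D) \cap K'' , \qquad
\Gamma_Q := \Gamma \cap Q(\BQ), \qquad \Gamma_W := \Gamma \cap W_1(\BQ), \\
\Gamma_C := \{\gamma \in \Gamma_Q \mid \pi(\gamma) \text{ centralizes } G_1\},
\qquad \GC := \pi(\Gamma_C) = \Gamma_C/\Gamma_W .
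\end{gather*}
By $(+)$ and neatness, $\Gamma$ acts freely on $D$. The relevant connected
components are
\[
M := \Gamma \backslash D \;\stackrel{j}{\hookrightarrow}\;
M^* := \Gamma \backslash D^* \;\stackrel{i}{\hookleftarrow}\;
S = \Gamma_Q \backslash D_1 .
\]
Since $P_1$ is normal in $Q$, the group $\Gamma_Q$ lies in $H_Q$, where it is
the stabilizer of $D_1 \times \{p_1K'\}$. We write $\bar x \in S$ for the class
of $x \in D_1$.

\begin{Lem}\label{stab}
(a) The stabilizer in $\Gamma$ of any $x \in D_1$ is $\Gamma_C$.

\noindent (b) We have $\GC = \HC$.
\end{Lem}

\begin{proof}
(a) The stabilizer lies in $\Gamma_Q$. This group acts on $D_1$ through the
morphism $L \to G_1^{\rm ad}$ given by conjugation. Its image in
$G_1^{\rm ad}(\BQ)$ is arithmetic and neat, hence acts freely.

(b) Consider the elements $\gamma \in Q(\BQ)$ which preserve $D$, and for which
$\pi(\gamma)$ centralizes $G_1$. They include those of $H_C$, of $\Gamma_C$ and
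of $W_1(\BQ)$. Such a $\gamma$ acts trivially on $\FH_1 = G_1(\BR)D_1$, and
$p_1^{-1}\gamma p_1 \in W_1(\BA_f)\gamma$. So $\gamma$ lies in $H_C$ if and only
if it lies in $W_1(\BA_f)K''$. This set equals $W_1(\BQ)K''$, since $W_1(\BQ)$
is dense in $W_1(\BA_f)$. Hence $H_C = W_1(\BQ)\Gamma_C$.
\end{proof}

We need three standard facts from the construction of the compactifications.
\begin{enumerate}
\item[(A)] \emph{Siegel domains} \cite[1.18, 4.11--4.15]{P1}. The domain $D$ is
an open subset of $\FX_1$. Each $y \in \FX_1$ defines a cocharacter of
$P_{1,\BC}$, hence a filtration $\Fil_y^\bullet$ of every $\BX \in \Rep_F Q$,
which is exact in $\BX$. This filtration is holomorphic in $y$, satisfies
Griffiths transversality, and is equivariant under $U_1(\BC)$ and $\Gamma_Q$. If
$\BX$ comes from $G$ and $y \in D$, it is the Hodge filtration given by
$y \in \FH$. If $\BX$ comes from $L$, it is the Hodge filtration
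$\Fil^\bullet_{\pi(y)}$ given by $\pi(y) \in \FH_1$.

\item[(B)] \emph{Satake neighbourhoods} (\cite[4.9--4.10]{BB},
\cite[Ch.~III, \S 6]{AMRT}; see also \cite{CL}, \cite[2.2]{L2}). A point
$x \in D_1$ has a basis of open neighbourhoods $\FN$ in $D^*$ which are
preserved by the stabilizer of $x$ in $\Gamma$, are disjoint from their other
$\Gamma$-translates, and have contractible intersection with $D$. (The
intersection is a $W_1(\BR)$-bundle over the product of a convex set and a ball
in $D_1$.) As $\FN$ shrinks, $\pi(\FN \cap D)$ shrinks to $x$.

\item[(C)] \emph{Toroidal charts} (\cite[Ch.~III, \S 5]{AMRT},
\cite[Ch.~6, 9.20--9.21]{P1}). There is a smooth projective compactification
$M^{\rm tor} \to M^*$ of $M$, whose boundary has normal crossings and unipotent
local monodromy in $\Gamma$. Each point above $\bar x$ is the center of a
coordinate polydisc $B$, with $B \cap M = \{q_1 \cdots q_r \ne 0\}$, such that
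the inclusion of $B \cap M$ into $\Gamma_C \backslash (\FN \cap D)$ is given by
\begin{equation}\label{chart}
q \longmapsto e(q) \cdot \psi(q), \qquad
e(q) := \exp\Bigl(\sum_{k=1}^r \frac{\log q_k}{2\pi\sqrt{-1}}\, N_k\Bigr).
\end{equation}
Here $N_k \in \Lie U_1$, $\exp N_k \in \Gamma_W$, and $\psi: B \to \FX_1$ is
holomorphic. This expresses that $M^{\rm tor}$ is locally a smooth relative
torus embedding, for the torus $(\Gamma \cap U_1(\BQ)) \backslash U_1(\BC)$.
\end{enumerate}

Finally, put $w := \dim W_1$ and $\Lambda := \bigwedge^w \Lie W_1 \in \Rep_F L$.
The Hodge types of $\Lie W_1$ are among $(-1,0)$, $(0,-1)$ and $(-1,-1)$. The
quotient $\Lie W_1/\Fil^0_y$ is the tangent space to a fibre of
$\FX_1 \to \FH_1$, which has dimension $c$. Therefore
\begin{equation}\label{type}
\Lambda \text{ is of Hodge type } (-c,-c).
\end{equation}

\section{Statement of the main result}\label{S2}

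The canonical construction $\mu_K: \Rep_F G \to \MHM_F M^K$ is an exact functor.
Over $M$, the variation $\mu_K(\BV)$ is the local system
$\CV := \Gamma \backslash (D \times \BV)$, whose fibre at $y \in D$ carries the
Hodge structure defined by $y$. It is a direct sum of pure polarizable
variations.

\begin{Def}
An object of $(\Rep_F G_1,\HQ)$ is an object of $\Rep_F G_1$, together with a
linear action of $\HQ$ extending that of $G_1(\BQ)$. The objects on which $\HC$
acts trivially form the full sub-category $(\Rep_F G_1,\HQ/\HC)$.
\end{Def}

These are the categories of \cite[Def.~2.1]{BW}. The second one is semi-simple,
because $G_1$ is reductive and $\Delta$ is finite. On it, the canonical
construction for $(G_1,\FH_1)$ descends to an exact functor $\mu_{\pi(K_1)}$
with values in $\MHM_F M_1^K$. Over $S$, the variation $\mu_{\pi(K_1)}(\BE)$ is
$\Gamma_Q \backslash (D_1 \times \BE)$. Its fibre at $x$ carries the Hodge
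structure given by the morphism $h_x: \mathbb{S} \to G_{1,\BR}$ from the Deligne
torus. It is again a direct sum of pure polarizable variations.

We write $R\Gamma(W_1,\cdot): D^b(\Rep_F Q) \to D^b(\Rep_F L)$ for Hochschild
cohomology, and also for its composition with the forgetful functor to
$D^b(\Rep_F G_1,\HQ)$. The functor $R\Gamma(\HC,\cdot)$ is given by
$\Hom_{\HC}(R_\bullet,\cdot)$, where $R_\bullet$ is a finite resolution of $\BZ$
by finitely generated free modules over the neat arithmetic group
$\HQ/G_1(\BQ)$ \cite[11.1]{BS}. Its cohomology objects are the usual groups
$H^p(\HC,\cdot)$, with the natural action of $\HQ$, and with $G_1$ acting
through the coefficients.

\begin{Thm}[Burgos--Wildeshaus]\label{main}
The following diagram commutes up to a natural isomorphism:
\[
\xymatrix@C+22pt{
D^b(\Rep_F G) \ar[r]^-{\mu_K} \ar[d]_{\Res^G_Q} &
   D^b(\MHM_F M^K) \ar[ddd]^{i^*j_*[-c]} \\
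D^b(\Rep_F Q) \ar[d]_{R\Gamma(W_1,\cdot)} & \\
D^b(\Rep_F G_1,\HQ) \ar[d]_{R\Gamma(\HC,\cdot)} & \\
D^b(\Rep_F G_1,\HQ/\HC) \ar[r]^-{\mu_{\pi(K_1)}} & D^b(\MHM_F M_1^K)
}
\]
\end{Thm}

For $\BX \in D^b(\Rep_F Q)$, put
\[
\sH^n(\BX) := \bigoplus_{p+q=n} H^p\bigl(\GC, H^q(W_1,\BX)\bigr),
\]
and recall that $\GC = \HC$. The bounded derived category of a semi-simple
category is its category of finitely graded objects. Applying this to
$\Rep_F L$ and to $(\Rep_F G_1,\HQ/\HC)$, we get a natural isomorphism
\begin{equation}\label{graded}
R\Gamma\bigl(\HC,R\Gamma(W_1,\BX)\bigr) \cong \bigoplus_n \sH^n(\BX)[-n].
\end{equation}
So the theorem contains the following statement \cite[Thm.~2.9]{BW}.

\begin{Cor}
For $\BV^\bullet \in D^b(\Rep_F G)$, the cohomology object of degree $n-c$ of
$i^*j_*\mu_K(\BV^\bullet)$ is naturally isomorphic to
$\mu_{\pi(K_1)}(\sH^n(\BV^\bullet))$.
\end{Cor}

\begin{Over}\label{over}
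From now on, we place a variation in the degree where its underlying complex of
sheaves is a local system in degree $0$. Cohomology objects and truncations on
$S$ are numbered accordingly. This convention absorbs the shift $[-c]$. For
$\BV \in \Rep_F G$, put
\[
C(\BV) := i^*j_*\CV \in D^b(\MHM_F S),
\]
and let $\CH^n(\BV)$ be its $n$-th cohomology object. In Section~\ref{S3} we
construct an isomorphism of local systems
\[
\alpha: \mu_{\pi(K_1)}(\sH^n(\BV))|_S \longrightarrow \CH^n(\BV).
\]
Theorems~\ref{hodge} and \ref{weight} show that it is an isomorphism of
variations. Section~\ref{S6} then identifies $C(\BV)$ with
$\bigoplus_n \CH^n(\BV)[-n]$.
\end{Over}

\section{Degeneration of local systems}\label{S3}

A finite dimensional representation $\BX$ of $\Gamma_C$ defines a local system
$\CX$ on $\Gamma_C \backslash D$. By (B) and Lemma~\ref{stab}~(a), the map
$\Gamma_C \backslash D^* \to M^*$ is a local homeomorphism at each $x \in D_1$.
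So $\CX$ can be viewed as a local system on $M$ near $\bar x$. Since $D$ and the
sets $\FN \cap D$ are contractible, restriction is an isomorphism
\begin{equation}\label{stalk}
H^n(\Gamma_C,\BX) = H^n(\Gamma_C \backslash D,\CX)
\stackrel{\sim}{\longrightarrow} (R^nj_*\CX)_{\bar x}.
\end{equation}
For $\BV \in \Rep_F G$, this identifies the pull-back of $R^nj_*\CV$ to $D_1$
with the constant sheaf $H^n(\Gamma_C,\BV)$, equivariantly under $\Gamma_Q$. In
particular $\CH^n(\BV)$ is an admissible variation. Its fibre at $\bar x$ is
\eqref{stalk}, with the mixed Hodge structure given by Saito's theory.

The functor $R\Gamma(W_1,\cdot)$ is right adjoint to inflation from $L$ to $Q$,
and $\Rep_F L$ is semi-simple. For $\BX \in D^b(\Rep_F Q)$, the adjunction
morphism therefore consists of natural morphisms
\[
\kappa_q: H^q(W_1,\BX) \longrightarrow \BX[q] \quad \text{in } D^b(\Rep_F Q).
\]
Define $\alpha: \sH^n(\BX) \to H^n(\Gamma_C,\BX)$ as the sum of the maps
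\[
H^p\bigl(\GC,H^q(W_1,\BX)\bigr) \stackrel{\inf}{\longrightarrow}
H^p\bigl(\Gamma_C,H^q(W_1,\BX)\bigr) \stackrel{\kappa_q}{\longrightarrow}
H^{p+q}(\Gamma_C,\BX).
\]
It is natural in $\BX \in D^b(\Rep_F Q)$.

All this applies equally to a subgroup $\Gamma'$ of finite index in $\Gamma$; we
mark the corresponding objects by a prime. If $t \in Q(\BQ)$ satisfies
$t\Gamma't^{-1} \subset \Gamma$, then the pair
$(\gamma \mapsto t\gamma t^{-1},\ v \mapsto t^{-1}v)$ induces maps
\[
t^*: H^n(\Gamma_C,\BX) \to H^n(\Gamma'_C,\BX), \qquad
t^*: \sH^n(\BX) \to \sH'^n(\BX).
\]

\begin{Prop}\label{top}
(a) The map $\alpha$ is bijective.

\noindent (b) It commutes with the maps $t^*$.

\noindent (c) For $\BE \in \Rep_F L$, we have
$H^w(W_1,\BE \otimes \Lambda) = \BE$. For $\BX = \BE \otimes \Lambda$, the
component of $\alpha^{-1}$ with $q = w$ is the edge homomorphism
\[
\varepsilon: H^{p+w}(\Gamma_C,\BE \otimes \Lambda) \longrightarrow H^p(\GC,\BE)
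\]
of the Hochschild--Serre spectral sequence for $\Gamma_W \subset \Gamma_C$.
\end{Prop}

\begin{proof}
Restrict the $\kappa_q$ to $\Gamma_C$. By adjunction, they give a morphism
\[
\bigoplus_q H^q(W_1,\BX)[-q] \longrightarrow R\Gamma(\Gamma_W,\BX)
\]
in the derived category of $\GC$-modules. On cohomology, it is restriction from
the unipotent group $W_1$ to its arithmetic subgroup $\Gamma_W$. This is
bijective, both sides being the cohomology of $\Lie W_1$ \cite{Ho,vE}. Applying
$H^n(\GC,\cdot)$ gives $\alpha$, whence (a). In (c), the first claim follows
from $H^w(\Lie W_1,F) = \Lambda^{-1}$. The second holds because projection to
the summand of top degree is the truncation map. For (b), note that $t^*$
commutes with inflation. It also commutes with the $\kappa_q$, being a morphism
of $\delta$-functors on $\Rep_F Q$.
\end{proof}

Taking $\Gamma' = \Gamma$ and $t \in \Gamma_Q$ in (b), we see that $\alpha$ is
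$\Gamma_Q$-equivariant. It thus defines the isomorphism of local systems
announced in \ref{over}.

We shall also need morphisms in the direction opposite to the $\kappa_q$.

\begin{Lem}\label{dual}
Let $\BX \in \Rep_F Q$ and $\BE_q := H^q(W_1,\BX)$. There is a morphism
$\kappa^q: \BX \to (\BE_q \otimes \Lambda)[w-q]$ in $D^b(\Rep_F Q)$ such that
\[
\varepsilon \circ \kappa^q \circ \alpha:
\sH^{p+q}(\BX) \longrightarrow H^p(\GC,\BE_q)
\]
is, up to sign, the projection to the summand of index $(p,q)$.
\end{Lem}

\begin{proof}
The cup product
$H^{w-q}(W_1,\BX^\vee) \otimes H^q(W_1,\BX) \to \Lambda^{-1}$ is perfect, by
Poincar\'e duality for the nilpotent Lie algebra $\Lie W_1$. As $L$ is
reductive, we get
\[
\Ext^{w-q}_Q(\BX,\BE_q \otimes \Lambda)
= \bigl(H^{w-q}(W_1,\BX^\vee) \otimes \Lambda \otimes \BE_q\bigr)^L
= \Hom_L(\BE_q,\BE_q),
\]
where a class corresponds to the map it induces on $H^q(W_1,\cdot)$. Let
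$\kappa^q$ correspond to the identity. The claim follows from the naturality of
$\alpha$ and Proposition~\ref{top}~(c).
\end{proof}

\section{Logarithmic forms and the Hodge filtration}\label{S4}

This section is devoted to the following result.

\begin{Thm}\label{hodge}
For $\BV \in \Rep_F G$, the isomorphism $\alpha$ identifies the Hodge
filtrations of $\mu_{\pi(K_1)}(\sH^n(\BV))|_S$ and $\CH^n(\BV)$.
\end{Thm}

We first recall how Hodge filtrations are computed by logarithmic forms. Let $Y$
be a smooth projective variety, $\partial$ a divisor with simple normal
crossings, and $Z$ a union of components of $\partial$. Let
$u: Y - \partial \hookrightarrow Y$ and $v: Y - Z \hookrightarrow Y$ be the
inclusions. Let $\CV$ be a polarizable variation of Hodge structure on
$Y - \partial$, with unipotent local monodromy. Its Hodge filtration extends to
a filtration by sub-bundles of Deligne's canonical extension $\overline{\CV}$.
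Filter the logarithmic de Rham complex by
\begin{equation}\label{filt}
\Fil^a\bigl(\Omega^r_Y(\log\partial) \otimes \overline{\CV}\bigr)
:= \Omega^r_Y(\log\partial) \otimes \Fil^{a-r}\overline{\CV},
\end{equation}
and likewise its twist by $\CO_Y(-Z)$.

\begin{Thm}[Saito; Wei, Wu]\label{log}
The natural maps
\[
\Omega^\bullet_Y(\log\partial) \otimes \overline{\CV} \to {\rm DR}(u_*\CV),
\qquad
\Omega^\bullet_Y(\log\partial) \otimes \overline{\CV}(-Z)
\to {\rm DR}(v_!v^*u_*\CV)
\]
to the filtered de Rham complexes of these Hodge modules are filtered
quasi-isomorphisms.
\end{Thm}

For the first map, and for the second when $Z = \partial$, this is
\cite[Prop.~3.11]{Sa}. For the extension by $!$ along some components and by $*$
along the others, see \cite{We,Wu}. Now take the cone of
$v_!v^*u_*\CV \to u_*\CV$, and its direct image to a point. This gives the Hodge
filtration of Saito's mixed Hodge structure on $H^n(Z,u_*\CV|_Z)$:
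\begin{equation}\label{saito}
\Fil^a = \text{the image of } H^n\bigl(Z,\,
\Fil^a(\Omega^\bullet_Y(\log\partial) \otimes \overline{\CV})
\otimes \CO_Z\bigr).
\end{equation}
We shall apply this to a resolution of a normal slice to $S$.

\begin{Lem}\label{slice}
For all $x$ in a dense subset of $D_1$, there are $Y$, $\partial$ and $Z$ as
above, with $Y$ of pure dimension $c$, and a morphism
$f: Y \to M^{\rm tor} \to M^*$, such that:
\begin{enumerate}
\item[(i)] $f^{-1}(M) = Y - \partial$ and $f^{-1}(\bar x) = Z$ as sets;
\item[(ii)] near any point of $Z$, the restriction of $f$ to $Y - \partial$ has
the shape \eqref{chart}, and $\pi \circ \psi$ is constant on $Z$, with value $x$;
\item[(iii)] for every finite dimensional representation $\BX$ of $\Gamma_C$,
pull-back is an isomorphism
$H^n(\Gamma_C,\BX) \to H^n(Z,(Ru_*f^*\CX)|_Z)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Embed $M^*$ in a projective space. Choose an algebraic Whitney stratification in
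which $M$ and a dense open subset of $S$ are strata, and let $\bar x$ lie in the
latter. A general linear subspace $T$ of codimension $\dim S$ through $\bar x$
is transversal to $S$ at $\bar x$. By Bertini's theorem, $T \cap M$ is smooth of
pure dimension $c$. Near $\bar x$, the pair $(M^*,M)$ is topologically the
product of a ball and the normal slice $(T \cap M^*, T \cap M)$
\cite[Part~I, 1.4]{GM}. So the stalk \eqref{stalk} does not change on
restriction to $T$.

Take the closure of $T \cap M$ in $M^{\rm tor}$, blow up the fibre above
$\bar x$, and resolve singularities without modifying $T \cap M$. This gives $Y$
satisfying (i), and (iii) follows by proper base change.

Locally on $Y$, each of the functions $q_1,\dots,q_r$ of (C) is a unit times a
monomial in equations of the components of $\partial$. The units contribute to
$e(q)$ a holomorphic factor with values in the commutative group $U_1(\BC)$,
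which we absorb into $\psi$. This gives the shape \eqref{chart}. Finally,
$\pi(\psi(q)) = \pi(e(q)\psi(q))$ tends to $x$ as $q$ approaches $Z$, by (B).
\end{proof}

Fix such $x$ and $Y$. We work in the analytic topology near $Z$, and drop $f^*$
from the notation. Let $\BX$ be a finite dimensional representation of
$\Gamma_C$ on which $\Gamma_W$ acts unipotently. In a chart as in (ii), the
sections $e(q)\xi$, for $\xi \in \BX$, trivialize the canonical extension
$\overline{\CX}$. In this frame the connection is
$d + (2\pi\sqrt{-1})^{-1}\sum_k N_k\, dq_k/q_k$. Put
\[
\CK(\BX) := \Omega^\bullet_Y(\log\partial) \otimes \overline{\CX} \otimes \CO_Z .
\]
The complex $\Omega^\bullet_Y(\log\partial) \otimes \overline{\CX}$ represents
$Ru_*\CX$ \cite[Ch.~II]{D2}. Its twist by $\CO_Y(-Z)$ is acyclic at the points
of $Z$. Indeed, if $q_1 = 0$ is a component of $Z$, then the Lie derivative
along $q_1\,\partial/\partial q_1$ is homotopic to zero, and it is bijective on
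the stalk because $N_1$ is nilpotent. With (iii), we obtain an isomorphism of
$\delta$-functors
\[
H^n(Z,\CK(\BX)) = H^n(\Gamma_C,\BX).
\]

Now let $\BX \in \Rep_F Q$. In the above frame, the filtration of (A) is
$\Fil^\bullet_{\psi(q)}\BX$. It therefore extends to a filtration of
$\overline{\CX}$ by sub-bundles. Formula \eqref{filt} defines sub-complexes
$\Fil^a\CK(\BX)$, and we \emph{define}
\[
\Fil^a H^n(\Gamma_C,\BX) := \text{the image of } H^n(Z,\Fil^a\CK(\BX)).
\]
We do not need to know that this is part of a mixed Hodge structure.

\begin{Lem}\label{bounds}
(a) For $\BV \in \Rep_F G$, this is the Hodge filtration of the fibre of
$\CH^n(\BV)$ at $\bar x$.

\noindent (b) For $\BX_1,\BX_2 \in \Rep_F Q$, any morphism $\BX_1 \to \BX_2[r]$
in $D^b(\Rep_F Q)$ maps $\Fil^a H^n(\Gamma_C,\BX_1)$ into
$\Fil^a H^{n+r}(\Gamma_C,\BX_2)$.

\noindent (c) For $\BE \in \Rep_F L$, we have
\[
H^n(\Gamma_C,\Fil_x^a\BE) \;\subset\; \Fil^a H^n(\Gamma_C,\BE)
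\;\subset\; H^n(\Gamma_C,\Fil_x^{a-c}\BE).
\]
\end{Lem}

Part (c) makes sense because $\GC$ commutes with $h_x$, so that each
$\Fil^a_x\BE$ is a direct factor of the $\Gamma_C$-module $\BE$.

\begin{proof}
(a) Pull-back from the fibre of $\CH^n(\BV)$ to $H^n(Z,u_*\CV|_Z)$ is a morphism
of mixed Hodge structures. It is bijective by (iii), hence an isomorphism. Now
use \eqref{saito} and (A).

(b) The functor $\BX \mapsto \Fil^a\CK(\BX)$ is exact, by (A). So morphisms of
representations and connecting homomorphisms respect $\Fil^a$. For $r > 0$, a
Yoneda $r$-extension acts as a composition of $r$ connecting homomorphisms.

(c) The $N_k$ act trivially on $\BE$, and $\pi \circ \psi = x$ on the reduced
divisor $Z$. Hence the filtration of $\overline{\mathcal{E}} \otimes \CO_Z$ is
the flat one given by $\Fil^\bullet_x\BE$. In degree $r$, the complex
$\Fil^a\CK(\BE)$ thus agrees with $\CK(\Fil_x^{a-r}\BE)$. Since
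$0 \le r \le \dim Y = c$, we get
\[
\CK(\Fil_x^a\BE) \subset \Fil^a\CK(\BE) \subset \CK(\Fil_x^{a-c}\BE). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hodge}]
Both filtrations consist of sub-bundles, so it suffices to compare them at the
points $x$ of Lemma~\ref{slice}. Put $\BE_q := H^q(W_1,\BV)$. By
Lemma~\ref{bounds}~(a), we have to show that
\[
\alpha\Bigl(\bigoplus_{p+q=n} H^p(\GC,\Fil^a_x\BE_q)\Bigr)
= \Fil^a H^n(\Gamma_C,\BV).
\]

By the first inclusion in \ref{bounds}~(c), inflation maps
$H^p(\GC,\Fil^a_x\BE_q)$ into $\Fil^a H^p(\Gamma_C,\BE_q)$. By
\ref{bounds}~(b), $\kappa_q$ maps this into $\Fil^a H^n(\Gamma_C,\BV)$. So the
left hand side is contained in the right hand side.

Conversely, let $\xi = (\xi_{p,q}) \in \sH^n(\BV)$ satisfy
$\alpha(\xi) \in \Fil^a H^n(\Gamma_C,\BV)$. By \ref{bounds}~(b), the second
inclusion in \ref{bounds}~(c), and \eqref{type}, the class $\kappa^q\alpha(\xi)$
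lies in
\[
H^{p+w}\bigl(\Gamma_C,\Fil_x^{a-c}(\BE_q \otimes \Lambda)\bigr)
= H^{p+w}\bigl(\Gamma_C,(\Fil_x^a\BE_q) \otimes \Lambda\bigr).
\]
The edge homomorphism $\varepsilon$ is natural for all morphisms of
$\GC$-modules, so it maps this space into $H^p(\GC,\Fil^a_x\BE_q)$. By
Lemma~\ref{dual}, $\varepsilon\kappa^q\alpha(\xi) = \pm\xi_{p,q}$. This proves
the other inclusion.
\end{proof}

\section{Hecke operators and the weight filtration}\label{S5}

Let $t \in P_1(\BQ)$ preserve $D$, and let $\Gamma'$ be a subgroup of finite
index in $\Gamma \cap t^{-1}\Gamma t$. The action of $t$ on $D^*$ induces a
morphism of projective varieties $[t]: \Gamma' \backslash D^* \to M^*$, which
maps $S' = \Gamma'_Q \backslash D_1$ to $S$. For $\BV \in \Rep_F G$, the action
of $t^{-1}$ on $\BV$ defines an isomorphism of variations $[t]^*\CV \to \CV'$.
The base change morphism $[t]^*j_* \to j'_*[t]^*$ thus yields a morphism
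\[
\beta_t: [t]^*C(\BV) \longrightarrow C'(\BV) \quad \text{in } D^b(\MHM_F S'),
\]
which is natural in $\BV$.

\begin{Lem}\label{hecke}
Under $\alpha$, the map induced by $\beta_t$ on the fibres of the $n$-th
cohomology objects is
\[
\res \circ\, \pi(t)^{-1}: \sH^n(\BV) \longrightarrow \sH'^n(\BV).
\]
Here $\pi(t)$ acts through the representation of $G_1$ on $\sH^n(\BV)$, and
$\res$ is restriction from $\GC$ to $\overline{\Gamma}{}'_C$. The map $\res$ is
injective.
\end{Lem}

\begin{proof}
Under \eqref{stalk}, the map in question is $t^*$. By
Proposition~\ref{top}~(b), we may compute it on $\sH^n(\BV)$. Since
$\pi(t) \in G_1(\BQ)$ centralizes $\GC$, only the action on the coefficients and
the restriction remain. Restriction to a subgroup of finite index is injective
in characteristic zero.
\end{proof}

\begin{Thm}\label{weight}
For $\BV \in \Rep_F G$, the map
$\alpha: \mu_{\pi(K_1)}(\sH^n(\BV))|_S \to \CH^n(\BV)$ is an isomorphism of
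variations of mixed Hodge structure.
\end{Thm}

\begin{proof}
The weight filtration of $\CH^n(\BV)$ is flat. So $\alpha$ transports it to a
filtration $\Wt_\bullet$ of $\sH^n(\BV)$ which does not depend on the point of
$D_1$.

Take $t$ as above, and $\Gamma' = \Gamma \cap t^{-1}\Gamma t$. By
Lemma~\ref{hecke}, both $\beta_1$ and $\beta_t$ induce injective morphisms of
mixed Hodge structures on the fibres. Such morphisms are strict, so
\[
\Wt_k = \res^{-1}(\Wt'_k) \quad \text{and} \quad
\Wt_k = \pi(t)\res^{-1}(\Wt'_k).
\]
Hence $\pi(t)$ preserves $\Wt_k$. The elements $\pi(t)$ form a subgroup of
finite index in $G_1(\BQ)$, which is Zariski dense in the connected group $G_1$.
Thus $\Wt_\bullet$ is a filtration by sub-representations of $G_1$.

Fix $x \in D_1$, and decompose $(\Wt_k/\Wt_{k-1})_\BC = \bigoplus A^{a,b}$ under
$h_x$. By Theorem~\ref{hodge}, the Hodge filtration of this pure Hodge structure
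of weight $k$ is the filtration by the index $a$. Its complex conjugate is then
the filtration by $b$. The two are $k$-opposed, so $A^{a,b} = 0$ unless
$a+b = k$. Therefore $\Wt_\bullet$ is the weight filtration defined by $h_x$.
\end{proof}

\section{Proof of the main result}\label{S6}

By Theorem~\ref{weight}, we have $\CH^n(\BV) = \bigoplus_k \CH^n_k(\BV)$, where
$\CH^n_k(\BV)$ is a polarizable variation, pure of weight $k$. It remains to
split the complex $C(\BV)$.

\begin{Lem}\label{dil}
There are an integer $m > 1$ and an endomorphism $\Phi$ of the functor
$\BV \mapsto C(\BV)$, such that $\Phi$ acts on each $\CH^n_k(\BV)$ as
multiplication by $m^k$.
\end{Lem}

\begin{proof}
The data $(G_1,\FH_1)$ inherit $(+)$ \cite[proof of Cor.~4.10]{P1}. Their weight
cocharacter is real and central, hence defined over $\BQ$. It is central even in
$L$, since $L$ is connected. Using a Levi decomposition, lift it to
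$\lambda: \mathbb{G}_m \to P_1$, normalized so that $\pi\lambda(m)$ acts by
$m^{-k}$ in weight $k$.

The eigenvalues of $\lambda(m)$ on $\Lie W_1$ are among $m$ and $m^2$, and $Q$
is the semi-direct product of $W_1$ and the centralizer of $\lambda$. So
$(m,\gamma) \mapsto \lambda(m)\gamma\lambda(m)^{-1}$ extends to a morphism
$\BA^1 \times Q \to Q$. With $K_Q := K'' \cap Q(\BA_f)$, we get a continuous map
$\widehat{\BZ} \times K_Q \to Q(\BA_f)$, which sends $\{1\} \times K_Q$ to
$K_Q$. As $K_Q$ is compact and open, it also sends $\{m\} \times K_Q$ into $K_Q$
for all $m$ close to $1$ in $\widehat{\BZ}$. Choose such an integer $m > 1$, and
put $t := \lambda(m)$.

The element $t$ lies in the connected group $\lambda(\BR_{>0})$, so it preserves
$D$. It acts trivially on $D_1$, and $t\Gamma_Qt^{-1} \subset \Gamma_Q$. For
$\Gamma' = \Gamma \cap t^{-1}\Gamma t$, we thus have $\Gamma'_Q = \Gamma_Q$.
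Hence $S' = S$, both $[1]$ and $[t]$ are the identity on $S$, and $\res$ is the
identity. By Lemma~\ref{hecke}, $\beta_1: C(\BV) \to C'(\BV)$ is an isomorphism,
and $\Phi := \beta_1^{-1}\beta_t$ acts on cohomology as $\pi\lambda(m)^{-1}$.
\end{proof}

\begin{Lem}\label{split}
There is a unique morphism $s: \bigoplus_n \CH^n(\BV)[-n] \to C(\BV)$ which
commutes with $\Phi$ and induces the identity on cohomology. It is an
isomorphism, natural in $\BV$.
\end{Lem}

\begin{proof}
Omit $\BV$ from the notation. Let $A$ be a polarizable variation on $S$, pure of
weight $k$. There is an exact sequence of $F[\Phi]$-modules
\[
\Hom(A[-n],\tau_{<n}C) \to \Hom(A[-n],C) \to \Hom(A,\CH^n)
\to \Hom(A[-n],(\tau_{<n}C)[1]).
\]
The outer terms are finite successive extensions of sub-quotients of groups
$\Ext^r(A,\CH^{n'}_l)$ with $r \ge 1$, on which $\Phi$ acts by $m^l$. For
$l = k$ these groups vanish, since $\Ext^r$ is zero for $r \ge 1$ between pure
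Hodge modules of the same weight \cite[(4.5.3)]{Sa}. So all four terms are
torsion modules, and $m^k$ is not an eigenvalue on the outer ones. Passing to
generalized eigenspaces for $m^k$ gives a bijection
\[
\{\sigma: A[-n] \to C \mid \Phi\sigma = m^k\sigma\}
\stackrel{\sim}{\longrightarrow} \Hom(A,\CH^n_k).
\]
(On the right $\Phi$ acts by $m^k$, so the generalized eigenspace on the left is
a true eigenspace.) This bijection is natural in $A$ and in $(C,\Phi)$. The
component of $s$ on $\CH^n_k[-n]$ can and must be taken to be the pre-image of
the identity of $A = \CH^n_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\BV \in \Rep_F G$. Over each connected component $S$ of $M_1^K$, formula
\eqref{graded}, Theorem~\ref{weight} and Lemma~\ref{split} give isomorphisms
\begin{align*}
\mu_{\pi(K_1)}\,R\Gamma\bigl(\HC,R\Gamma(W_1,\BV)\bigr)\big|_S
&\;\cong\; \bigoplus_n \mu_{\pi(K_1)}(\sH^n(\BV))|_S\,[-n] \\
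&\stackrel{\alpha}{\longrightarrow} \bigoplus_n \CH^n(\BV)[-n]
\stackrel{s}{\longrightarrow} C(\BV),
\end{align*}
all natural in $\BV$. Taken over all $S$, they identify the restrictions to
$\Rep_F G$ of the two functors in the theorem. Both functors are additive and
commute with shifts. Since $\Rep_F G$ is semi-simple, $D^b(\Rep_F G)$ is its
category of finitely graded objects. The isomorphism therefore extends uniquely
to a natural isomorphism on $D^b(\Rep_F G)$ compatible with shifts.
\end{proof}

\begin{Rem}
(a) The isomorphism is canonical. The toroidal compactification and the slice
serve only to prove a property of $\alpha$. Two choices of $(D_1,p_1K')$ above
$S$ differ by an element of $H_Q$, which transports the whole construction. To
see that $s$ does not depend on $(\lambda,m)$, write $\Phi_t$ for $\Phi$. It can
be computed with any $\Gamma'$ as in Section~\ref{S5} which contains $\Gamma_Q$.
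Hence $\Phi_{tt'} = \Phi_{t'}\Phi_t$, and $\Phi_{\gamma t} = \Phi_t$ for
$\gamma \in \Gamma_W$. For fixed $\lambda$, the operators $\Phi_{\lambda(m)}$
thus commute, and so they give the same $s$, by the naturality in $(C,\Phi)$ and
the uniqueness in Lemma~\ref{split}. Any other lift $\lambda'$ is conjugate to
$\lambda$ under $W_1(\BQ)$, so that $\lambda'(m) \in \Gamma_W\lambda(m)$ for $m$
close to $1$ in $\widehat{\BZ}$.

\noindent (b) On cohomology sheaves, our isomorphism is the topological map
$\alpha$. The statement of \cite[Thm.~2.6]{BW} does not single out an
isomorphism, and we have not compared ours with the one produced by the proof
given there.
\end{Rem}

\end{document}
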